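# The convolution identity for Askey-Wilson polynomials from a first order difference equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An elementary proof is given of the convolution identity of Koelink and Van der Jeugt for the Askey-Wilson polynomials, with all parameters free. The products of Askey-Wilson polynomials on the two sides solve the same first order $q$-difference equation, and a comparison of leading terms bounds the dimension of its solution space. Evaluation at special points isolates one term of the sum at a time and gives the $q$-Racah coefficients in their final form. No representation theory, orthogonality relations or integrals are used.

## 1. Introduction

Many convolution identities for orthogonal polynomials of (basic) hypergeometric type are special or limiting cases of one formula, due to Koelink and Van der Jeugt [12, Thm. 4.10]. It expands a product of two Askey-Wilson polynomials in terms of similar products, with $q$-Racah polynomials as coefficients. The products are the two-variable case of the polynomials later studied by Gasper and Rahman [6]. The purpose of this paper is to give a short proof of this formula.

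The proof in [12] starts from the spectral analysis of an operator in a three-fold tensor product of representations of $U_q(\mathfrak{su}(1,1))$. The coefficients are then written as an integral. This integral is evaluated by two applications of the Askey-Wilson connection formula, followed by the transformations of Watson and Sears. Groenevelt [7, §8] recovers the identity in his study of the Racah coefficients of the same algebra. Its discrete counterpart, the Biedenharn-Elliott relation for $q$-Racah polynomials, is derived by Crampé, Frappat, Gaboriaud and Ragoucy [2, Prop. 4.2] from representations of the rank two Askey-Wilson algebra.

Other methods are available in degenerate cases. For the Hahn and Jacobi polynomials see Dunkl [3], [4], Iliev and Xu [10], and Labriet and Poulain d'Andecy [13]. Rosengren [14] gives an elementary treatment of the generating function that remains when all four Askey-Wilson polynomials reduce to a single term.

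In §2 we regard the Askey-Wilson polynomial as a function of three variables and check a contiguous relation term by term. In §3.1 we apply this relation twice, in either order, and find that all products in the identity solve one difference equation. For products of degree $N$, the solution space has dimension at most $N+1$. In §3.2 we give $N+1$ points, at each of which exactly one product in the sum is non-zero. The coefficients are therefore quotients of special values, and the identity follows as Theorem 3.4. Only two classical facts are quoted: the symmetry of the Askey-Wilson polynomial in its parameters, and the $q$-Chu-Vandermonde sum.

Several ingredients have a history. The contiguous relation is that of Kalnins and Miller [11], and a termwise proof like ours is given for the Al-Salam and Chihara polynomials in [8, §3.1]. Comparing two bases of solutions of one difference equation is Dunkl's approach [3] to the Hahn case. Second order difference equations for the Gasper-Rahman polynomials are due to Iliev [9], see also [8]. The special points imitate the familiar device of taking one spin equal to zero in the Biedenharn-Elliott relation. What appears to be new is the characterisation of the span of the products by a first order equation, and the resulting proof.

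We follow [5] for $q$-shifted factorials and basic hypergeometric series, and we write $\mu(z)=(z+z^{-1})/2$. A series with first upper parameter $q^{-n}$ is summed over $0\le k\le n$. We take $q,a,b,c\in(0,1)$ during the proof and remove this restriction at the end.

## 2. Askey-Wilson polynomials and a contiguous relation

The Askey-Wilson polynomials are
$$
p_n(\mu(z);\alpha,\beta,\gamma,\delta|q)=\alpha^{-n}(\alpha\beta,\alpha\gamma,\alpha\delta;q)_n\;
{}_4\varphi_3\left({q^{-n},\alpha\beta\gamma\delta q^{n-1},\alpha z,\alpha/z\atop \alpha\beta,\ \alpha\gamma,\ \alpha\delta};q,q\right).
$$
They are symmetric in $\alpha,\beta,\gamma,\delta$, see [1] or [5, §7.5]. This symmetry is a form of Sears's transformation. The $q$-Racah polynomials are
$$
R_l(\nu(n);\alpha,\beta,\gamma,\delta;q)=
{}_4\varphi_3\left({q^{-l},\alpha\beta q^{l+1},q^{-n},\gamma\delta q^{n+1}\atop \alpha q,\ \beta\delta q,\ \gamma q};q,q\right),
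$$
where $\nu(n)=q^{-n}+\gamma\delta q^{n+1}$. The $q$-Chu-Vandermonde sum [5, (II.6)] reads
$$
{}_2\varphi_1\left({q^{-r},\beta\atop\gamma};q,q\right)=\beta^r\,\frac{(\gamma/\beta;q)_r}{(\gamma;q)_r}.
\tag{2.1}
$$

Put
$$
P_n^{a,b}(t,x,y)=p_n(\mu(x);at,a/t,by,b/y|q).
$$
By the symmetry in the parameters, this Laurent polynomial is invariant under inversion of each of $t$, $x$, $y$ separately. Taking $by$ as the first parameter gives
$$
P_n^{a,b}(t,x,y)=(by)^{-n}(b^2,abty,aby/t;q)_n\;
{}_4\varphi_3\left({q^{-n},a^2b^2q^{n-1},bxy,by/x\atop b^2,\ abty,\ aby/t};q,q\right).
\tag{2.2}
$$

For a Laurent polynomial $g$ in a variable $z$ define
$$
\sigma_z g=\frac{g(z)}{1-z^2}+\frac{g(z^{-1})}{1-z^{-2}}.
$$
Factors invariant under $z\mapsto z^{-1}$ can be pulled out of $\sigma_z$, and the operators belonging to different variables commute. On monomials we have
$$
\sigma_z(z)=0,\qquad \sigma_z(z^{-k})=-\sigma_z(z^{k+2})=z^k+z^{k-2}+\dots+z^{-k}\quad(k\ge0).
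\tag{2.3}
$$
In particular, for $A$ and $B$ independent of $z$,
$$
\sigma_z\bigl((1-Az)(1-Bz)\bigr)=1-AB.
\tag{2.4}
$$

For a function $f$ of some of the variables $t,x,y,s$, let $\widehat f$ be obtained by multiplying each of these variables by $q^{1/2}$. We also put
$$
\kappa_n(u)=q^{-n/2}(1-q^nu).
$$

**Lemma 2.1** ([11]). *For $n\ge 0$ we have*
$$
\sigma_x\Bigl((1-atx)(1-bxy)\,\widehat P_n^{\,a,b}(t,x,y)\Bigr)=\kappa_n(abty)\,P_n^{a,b}(t,x,y).
$$

*Proof.* By (2.2), $P_n^{a,b}$ is a linear combination, with coefficients independent of $t,x,y$, of
$$
E_k=y^{-n}(bxy,by/x;q)_k\,(abq^kty,abq^ky/t;q)_{n-k},\qquad 0\le k\le n.
$$
The shift fixes $y/x$ and $y/t$, and it multiplies $xy$ and $ty$ by $q$. Hence
$$
(1-atx)(1-bxy)\,\widehat E_k=\frac{(1-atx)(1-bq^kxy)}{1-abq^kty}\;\kappa_n(abty)\,E_k .
$$
Now $E_k$ is invariant under $x\mapsto x^{-1}$, and $\sigma_x$ maps the fraction to $1$ by (2.4). $\square$

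## 3. Convolution identity for Askey-Wilson polynomials

Fix an integer $N\ge0$. Let $\mathcal P$ be the space of complex Laurent polynomials in $t,x,y,s$ that are invariant under inversion of each variable separately. We want to connect the following two families in $\mathcal P$:
$$
\begin{aligned}
F_l&=P_{N-l}^{a,\,bcq^l}(t,x,s)\;P_l^{b,c}(x,y,s), &&0\le l\le N,\\
G_n&=P_n^{a,b}(t,x,y)\;P_{N-n}^{abq^n,\,c}(t,y,s), &&0\le n\le N.
\end{aligned}
$$

### 3.1. A difference equation and its solutions

Define
$$
Tf=\sigma_x\sigma_y\Bigl((1-atx)(1-bxy)(1-cys)\,\widehat f\,\Bigr),
$$
and consider the complex vector space
$$
V_N=\{f\in\mathcal P\mid Tf=\kappa_N(abcts)\,f\}.
$$
Lemma 2.1 merges two neighbouring linear factors into one factor of the same type. The three factors in $T$ can be merged in two orders, and these correspond to the two families.

**Proposition 3.1.** *All $F_l$ and all $G_n$ belong to $V_N$.*

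*Proof.* For $G_n$ apply $\sigma_x$ first. The second factor of $G_n$ does not involve $x$, and the first is invariant under $y\mapsto y^{-1}$. So two applications of Lemma 2.1 give
$$
\begin{aligned}
TG_n&=q^{-n/2}P_n^{a,b}(t,x,y)\;\sigma_y\Bigl((1-abq^nty)(1-cys)\,\widehat P_{N-n}^{\,abq^n,\,c}(t,y,s)\Bigr)\\
&=q^{-n/2}\kappa_{N-n}(abcq^nts)\,G_n=\kappa_N(abcts)\,G_n .
\end{aligned}
$$
For $F_l$ apply $\sigma_y$ first. In the same way,
$$
\begin{aligned}
TF_l&=q^{-l/2}P_l^{b,c}(x,y,s)\;\sigma_x\Bigl((1-atx)(1-bcq^lxs)\,\widehat P_{N-l}^{\,a,\,bcq^l}(t,x,s)\Bigr)\\
&=\kappa_N(abcts)\,F_l. \qquad\square
\end{aligned}
$$

**Proposition 3.2.** $\dim V_N\le N+1$.

*Proof.* We view $f\in\mathcal P$ and $Tf$ as polynomials in $X=x+x^{-1}$ and $Y=y+y^{-1}$, with coefficients depending on $t,s$. Degree means total degree in $X,Y$. For $d=k+m$ we have
$$
T(X^kY^m)=\kappa_d(abcts)\,X^kY^m+\text{terms of lower degree}.
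\tag{3.1}
$$
Indeed, the exponents of $(x,y)$ in $(1-atx)(1-bxy)(1-cys)\widehat X^k\widehat Y^m$ lie in the rectangle $[-k,k+2]\times[-m,m+2]$. By (2.3), all points other than the corners contribute terms of degree less than $d$. Only two corners occur, through the terms $q^{-d/2}x^{-k}y^{-m}$ and $-abcts\,q^{d/2}x^{k+2}y^{m+2}$. These give (3.1).

Let $f\in V_N$ be non-zero of degree $d$, and let $\phi(t,s)$ be any non-zero coefficient of a monomial of degree $d$ in $f$. By (3.1),
$$
\kappa_d(abcts)\,\widehat\phi=\kappa_N(abcts)\,\phi .
\tag{3.2}
$$
Since $\phi$ is invariant under inversion of $t$ and of $s$, the substitution $(t,s)\mapsto(q^{-1/2}/t,\,q^{-1/2}/s)$ interchanges $\phi$ and $\widehat\phi$. So we also have
$$
\kappa_d\bigl(abc/(qts)\bigr)\,\phi=\kappa_N\bigl(abc/(qts)\bigr)\,\widehat\phi .
$$
Multiply the two equations and cancel $\phi\widehat\phi$. The terms depending on $ts$ drop out, and we are left with
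$$
(q^{-d}-q^{-N})(1-a^2b^2c^2q^{d+N-1})=0 .
$$
If $d\ne N$, then $d+N\ge1$ and neither factor is zero. Hence $d=N$.

Now (3.2) says that $\widehat\phi=\phi$, so every monomial $t^is^h$ of $\phi$ has $i+h=0$. The monomial $t^{-i}s^h$ occurs in $\phi$ as well, so $i=h=0$. Thus every non-zero $f\in V_N$ has degree exactly $N$, and its coefficients of $X^kY^{N-k}$, $0\le k\le N$, are constants. These coefficients define an injective linear map $V_N\to\mathbb C^{N+1}$. $\square$

### 3.2. Special values and $q$-Racah polynomials

For $0\le l\le N$ let $\xi_l$ be the point
$$
(t,x,y,s)=q^{-1/2}\,(abcq^N,\ bcq^l,\ c,\ 1).
$$
We abbreviate $\omega=a^2b^2c^2q^{N-1}$ and
$$
\begin{aligned}
R_{l,n}&=R_l(\nu(n);b^2/q,c^2/q,q^{-N-1},a^2b^2q^{N-1};q)\\
&={}_4\varphi_3\left({q^{-l},b^2c^2q^{l-1},q^{-n},a^2b^2q^{n-1}\atop b^2,\ \omega,\ q^{-N}};q,q\right).
\end{aligned}
$$

**Proposition 3.3.** *Let $0\le l,m,n\le N$.*

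(i) *We have*
$$
G_n(\xi_l)=q^{N/2}c^{-N}b^{-n}\,(b^2;q)_n\,(c^2;q)_{N-n}\,(\omega,q^{-N};q)_N\;R_{l,n}.
$$

(ii) *We have $F_m(\xi_l)=0$ for $m\ne l$, and*
$$
F_l(\xi_l)=q^{N/2}c^{-N}(bq^l)^{l-N}\,(c^2,b^2c^2q^{l-1},q^{-l};q)_l\,(b^2c^2q^{2l},\omega q^l,q^{l-N};q)_{N-l}\ne0 .
$$

*Proof.* We substitute $\xi_l$ in (2.2). For the second factors of $G_n$ and $F_m$ the series has the upper parameter $cs/y=1$, so it equals $1$. The two factors of $G_n$ become
$$
\begin{aligned}
P_n^{a,b}(t,x,y)&=(by)^{-n}(b^2,\omega,q^{-N};q)_n\,R_{l,n},\\
P_{N-n}^{abq^n,\,c}(t,y,s)&=y^{n-N}(c^2,\omega q^n,q^{n-N};q)_{N-n},
\end{aligned}
$$
with $y=cq^{-1/2}$. This proves (i).

The two factors of $F_m$ become
$$
\begin{aligned}
P_{N-m}^{a,\,bcq^m}(t,x,s)={}&(bq^my)^{m-N}(b^2c^2q^{2m},\omega q^m,q^{m-N};q)_{N-m}\\
&\times{}_4\varphi_3\left({q^{m-N},\omega q^m,b^2c^2q^{m+l-1},q^{m-l}\atop b^2c^2q^{2m},\ \omega q^m,\ q^{m-N}};q,q\right)
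\end{aligned}
\tag{3.3}
$$
and
$$
P_m^{b,c}(x,y,s)=y^{-m}(c^2,b^2c^2q^{l-1},q^{-l};q)_m .
\tag{3.4}
$$
For $m>l$ the expression (3.4) vanishes, since $(q^{-l};q)_m=0$. For $m\le l$ the series in (3.3) stops at the index $l-m\le N-m$, and two pairs of parameters cancel. By (2.1) the remaining ${}_2\varphi_1$-series is a multiple of $(q^{m-l+1};q)_{l-m}$, which vanishes for $m<l$. For $m=l$ the series equals $1$, and we obtain the stated value. None of its factors is zero, because $q,a,b,c\in(0,1)$. $\square$

By Proposition 3.3(ii), $F_0,\dots,F_N$ are linearly independent. By Propositions 3.1 and 3.2 they form a basis of $V_N$, and $G_n$ lies in their span. Evaluation at $\xi_l$ gives the coefficient of $F_l$, so that
$$
G_n=\sum_{l=0}^N\frac{G_n(\xi_l)}{F_l(\xi_l)}\,F_l .
\tag{3.5}
$$
By Proposition 3.3,
$$
\frac{G_n(\xi_l)}{F_l(\xi_l)}=b^{N-n-l}\;\frac{q^{l(N-l)}(q^{-N};q)_l}{(q^{-l};q)_l}\;
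\frac{(b^2;q)_n\,(\omega;q)_l\,(c^2;q)_{N-n}}{(c^2,b^2c^2q^{l-1};q)_l\,(b^2c^2q^{2l};q)_{N-l}}\;R_{l,n},
$$
and the first fraction on the right equals
$$
\prod_{i=0}^{l-1}\frac{1-q^{N-i}}{1-q^{l-i}}=\left[{N\atop l}\right]_q .
$$

Both sides of (3.5) are thus rational functions of $q,a,b,c,t,x,y,s$. They agree for $q,a,b,c\in(0,1)$ and all non-zero $t,x,y,s$, so they agree identically. Writing $N=n+j$, $x=w_1$ and $y=w_2$, we have proved the theorem of Koelink and Van der Jeugt.

**Theorem 3.4** ([12, Thm. 4.10]). *Let $n,j$ be non-negative integers, and put $x_1=\mu(w_1)$, $x_2=\mu(w_2)$. Then, as an identity of rational functions of $q,a,b,c,s,t,w_1,w_2$,*
$$
\begin{aligned}
\sum_{l=0}^{n+j}\ & b^{j-l}\left[{j+n\atop l}\right]_q
\frac{(b^2;q)_n\,(a^2b^2c^2q^{j+n-1};q)_l\,(c^2;q)_j}{(c^2,b^2c^2q^{l-1};q)_l\,(b^2c^2q^{2l};q)_{j+n-l}}\\
&\times R_l(\nu(n);b^2/q,c^2/q,q^{-j-n-1},a^2b^2q^{n+j-1};q)\\
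&\times p_{j+n-l}(x_1;at,a/t,bcq^ls,bcq^l/s|q)\;p_l(x_2;bw_1,b/w_1,cs,c/s|q)\\
=\ & p_n(x_1;at,a/t,bw_2,b/w_2|q)\;p_j(x_2;abq^nt,abq^n/t,cs,c/s|q).
\end{aligned}
$$

**Remark 3.5.** (i) The identity holds for all complex values at which its terms are defined, directly or by continuity. As observed in [12, Remark 4.11(i)], the case $c\to0$ is the convolution identity [12, Thm. 4.5] for the Al-Salam and Chihara polynomials. That identity is a step in the derivation in [12], but it is not needed here.

(ii) The proof explains why the coefficients are $q$-Racah polynomials. Up to an elementary factor, $R_{l,n}$ is the first Askey-Wilson polynomial on the right hand side of Theorem 3.4, evaluated at $\xi_l$. The other three Askey-Wilson polynomials in $G_n$ and $F_l$ reduce to a single term at that point.
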